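# Isotropic subbundles of the Hodge bundle from a tangent line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matheus and Weitze-Schmithüsen answered a question of Eskin and Forni by constructing origamis whose Hodge bundles have isotropic $SL(2,\mathbb R)$-invariant subbundles. We give short, self-contained proofs of both of their theorems. The tangent line to a cubic at a torsion point gives a map from the origami to a fixed elliptic curve. Deforming the lattice shows that affine diffeomorphisms preserve the homotopy class of this map up to sign. The same deformation gives an example of genus 4 with 16 squares.

## 1. Introduction

### Notation

Let $E=\mathbb R^2/\mathbb Z^2=\mathbb C/\mathbb Z[i]$, and let $E[N]$ be its $N$-torsion subgroup. Covers are finite, connected and possibly branched. The *profile* of a cover at a point is the list of ramification indices above that point. An *origami* is a cover $X\to E$ branched over torsion points, with the pulled-back translation structure.

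Let $\mathrm{Aff}(X)$ be the group of orientation-preserving affine diffeomorphisms. The Hodge bundle over the $SL(2,\mathbb R)$-orbit of $X$ is
$$\bigl(SL(2,\mathbb R)\times H^1(X,\mathbb R)\bigr)/\mathrm{Aff}(X).$$
Lines are isotropic, so every $\mathrm{Aff}(X)$-invariant line in $H^1(X,\mathbb R)$ gives a nonzero isotropic invariant subbundle. We use cohomology. Poincaré duality gives the homological statements of [MW].

The Weierstrass functions identify $E$ with the cubic $w^2=x^3-x$. Adjoining a root $y$ of $y^m=w$ gives two well-known origamis [HS, MY]. For each, let $H^1_{(0)}$ be the symplectic orthogonal of the pull-back of $H^1(E,\mathbb R)$. It is spanned by the real and imaginary parts of the forms in the last column.

| $m$ | Origami | Equation | Forms |
|---|---|---|---|
| 2 | Eierlegende Wollmilchsau $M_3$ | $y^4=x^3-x$ | $dx/y^3,\ x\,dx/y^3$ |
| 3 | Ornithorynque $M_4$ | $y^6=x^3-x$ | $dx/y^5,\ x\,dx/y^5,\ dx/y^4$ |

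Given a cover $p$ from $X$ to $M_3$ or $M_4$, write $q:X\to E$ for the composite. The usual eight-square tiling of $M_3$ is the double cover $M_3\to E$ followed by multiplication by $2$. The four zeros of $M_3$ are the points above $E[2]$.

### Results

Theorems A and B are the two main theorems of [MW].

**Theorem A.** *Let $p:X\to M_3$ be a cover satisfying these conditions:*

- *(a) the map $2q:X\to E$ is branched only over $E[4]$;*
- *(b) it is branched over $0$, $(\frac34,0)$ and $(0,\frac14)$, and its profile at each of these points occurs at no other point;*
- *(c) the profiles of $p$ at the four zeros of $M_3$ are distinct.*

*Then the Hodge bundle over the orbit of $X$ has nonzero isotropic $SL(2,\mathbb R)$-invariant subbundles. In fact, each element of $\mathrm{Aff}(X)$ acts by $\pm\mathrm{id}$ on the 4-dimensional space $p^*H^1_{(0)}(M_3)$.*

Such covers exist. For example, take a $\mathbb Z/8$-cover with local monodromies $0,4,2,1$ at the zeros, $5$ at one point above $(\frac34,0)$, and $4$ at one point above $(0,\frac14)$. These values can be prescribed because their sum is $0$ modulo $8$.

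**Theorem B.** *Let $A_1,A_2,A_3\in M_4$ be the points above $0$, and let $\widetilde M\to M_4$ be a double cover branched exactly over $A_1,A_2$. For odd $n\ge5$, let $Y\to E$ be a cover of degree $n$ with profiles*
$$(n),\qquad(n-1,1),\qquad(2,1,\dots,1)$$
*over $0$, $(\frac16,0)$, $(0,\frac16)$ respectively, and no other branching. Then the normalized fibre product $X$ of $\widetilde M$ and $Y$ over $E$ is connected, and $\mathrm{Aff}(X)$ acts trivially on the 6-dimensional space $p^*H^1_{(0)}(M_4)$.*

Such a $Y$ exists because an $n$-cycle is the product of an $(n-1)$-cycle and a transposition. The origamis $CovM_4(n)$ of [MW] come from particular choices of $\widetilde M$ and $Y$.

The smallest example in [MW] has genus 15 and 512 squares. Our method gives much smaller ones.

**Theorem C.**

1. *There is an origami of genus 4 with 16 squares whose Hodge bundle has an $SL(2,\mathbb R)$-invariant line subbundle.*
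2. *For every $\gamma\ge1$ there is an origami of genus $3\gamma+2$ with $8\gamma+12$ squares whose affine group acts trivially on a $2\gamma$-dimensional symplectic subspace of $H^1$.*

Genus 4 is the least possible (see the remark in §5).

### Previous work and what is new

The proofs in [MW] rest on two external inputs.

- **Descent to $M_3$ and $M_4$.** This uses the computation of their Veech groups [HS, MY] and a descent lemma for normal covers.
- **The action of $\mathrm{Aff}(M_3)$ and $\mathrm{Aff}(M_4)$ on homology.** Matheus and Yoccoz [MY] computed this on generators. For $M_3$, the shortest argument I know is that of Hooper and Weiss [HW]. It uses homologous cylinders and the fact that $\Gamma(4)$ is generated by the conjugates of one shear.

The proofs below use neither input. One homotopy and the tangent-line identity (2) replace both. We need no cylinder decompositions, homology bases or generators of congruence groups. These proofs and Theorem C are the contribution of this note.

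Several ingredients are known. Using distinct profiles to fix torsion points is the idea of [MW], and Lemma 1 is standard. The curves in the orbit of $M_3$ are known to cover a fixed elliptic curve [G, HS], and Möller [M2] studied the fixed parts of the Jacobians of both families. The fibre products in §5 are those of Möller [M1] and Nisbach [N]. Grivaux and Hubert [GH] used the rigidity of three-point covers to produce zero Lyapunov exponents. We do not rely on these results in the proofs.

## 2. The homotopy

**Lemma 1.** *Let $q:X\to E$ be a cover. Suppose that some fibre consists entirely of ramification points, and that the differences of the branch points generate $E[N]$. Then every $f\in\mathrm{Aff}(X)$ has derivative $D\in SL(2,\mathbb Z)$, and $qf=Dq+u$ for some $u\in E$. The map $v\mapsto Dv+u$ preserves profiles.*

*Proof.* The singularities of $X$ are the ramification points of $q$. Consider the group generated by the holonomies of paths between singularities. It contains $\mathbb Z^2$, as one sees by lifting loops based under the special fibre. Its image in $E$ is $E[N]$, so it equals $\frac1N\mathbb Z^2$.

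The derivative $D$ preserves this group, so $D\in SL(2,\mathbb Z)$. The map $qf-Dq$ has zero derivative and is therefore constant. Profiles are preserved because $f$ is a homeomorphism. ∎

Now fix a cover $q:X\to E$ and an $f\in\mathrm{Aff}(X)$ with $qf=Dq$, where $D\in SL(2,\mathbb Z)$.

Choose a path $g_t$, $0\le t\le1$, from $I$ to $D$ in $SL(2,\mathbb R)$. Choose $c>0$ so that the lattice $c\,\mathbb Z[i]$ has Weierstrass equation $w^2=x^3-x$. For $v\in E$ put
$$x_t(v)=\wp(cg_tv;\,cg_t\mathbb Z^2),\qquad w_t(v)=\tfrac12\wp'(cg_tv;\,cg_t\mathbb Z^2).$$
Then $w_t^2=F_t(x_t)$, where $F_t(x)=x^3+\alpha_tx+\beta_t$ has distinct roots. Since $D\mathbb Z^2=\mathbb Z^2$, we have
$$F_1=F_0,\qquad x_1=x_0\circ D,\qquad w_1=w_0\circ D.$$

Call a continuous function of $t$ *closed* if it has the same value at $t=0$ and $t=1$. The coefficients $\alpha_t,\beta_t$ are closed. So are $x_t(Q)$ and $w_t(Q)$ for every $Q\ne0$ fixed by $D$.

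Pull $x_t$ and $w_t$ back to $X^\circ=X\setminus q^{-1}(E[2])$, keeping the same names. There both are finite and $w_t$ has no zeros. If $X$ covers $M_3$ or $M_4$, then $w_0$ has the $m$-th root $y_0=y\circ p$. Lifting the homotopy $w_t$ through the $m$-th power map of $\mathbb C^*$ gives continuous roots $y_t$ with $y_t^m=w_t$. As $X^\circ$ is connected, there is a constant $\zeta$ with
$$x_1=x_0\circ f,\qquad y_1=\zeta\cdot(y_0\circ f),\qquad \zeta^m=1. \tag{1}$$

**Lemma 2.** *Let $r:X\to C$ be a holomorphic map to a compact Riemann surface. Let $\sigma$ be an automorphism of $C$ acting on $H^1(C)$ by $\varepsilon=\pm1$. If $r$ and $\sigma rf$ are homotopic on $X^\circ$, then $f^*=\varepsilon$ on $r^*H^1(C)$.*

*Proof.* Homotopic maps agree on cohomology, and restriction $H^1(X)\to H^1(X^\circ)$ is injective. Hence $r^*=\varepsilon f^*r^*$. ∎

If $r$ is nonconstant, then $r^*$ multiplies the intersection form by $\deg r$. In that case $r^*H^1(C)$ is symplectic, of dimension twice the genus of $C$.

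**The tangent line.** From now on we usually omit the subscript $t$. Let $Q\notin E[2]$ be fixed by $D$, and let $w=\ell(x)$ be the tangent line to $w^2=F(x)$ at $Q$. Write $b$ for its slope. The line meets the cubic at $Q,Q,-2Q$, so
$$F-\ell^2=(x-a)^2(x-e),\qquad a=x(Q),\quad e=x(2Q). \tag{2}$$
The numbers $a,e$ and the coefficients of $\ell$ are closed.

Put $U=\ell/w$ and $G=F-\ell^2$. Then $1-U^2=G/w^2$, and differentiating at fixed $t$ gives
$$dU=\frac{2bG-\ell G'}{2w^3}\,dx. \tag{3}$$

## 3. Proof of Theorem A

Let $f\in\mathrm{Aff}(X)$ have derivative $D$. Apply Lemma 1 to $2q$ with $N=4$; the fibre over $0$ is entirely ramified. By (b), the induced map of $E$ fixes $0$, $(\frac34,0)$ and $(0,\frac14)$. Hence $D\equiv I\pmod4$, and $qf=Dq+u$ with $2u=0$. The profiles of $q$ at $0$ and $u$ agree, so (c) gives $u=0$. Thus §2 applies, with $m=2$.

Take $Q$ of order 4. The tangent line passes through $-2Q=(e,0)$, so $\ell=b(x-e)$. Here $b\ne0$, since $\ell(a)=w(Q)\ne0$. Choose $\sqrt b$ continuously in $t$ and put
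$$U=\frac{b(x-e)}{y^2},\qquad V=\frac{\sqrt b\,(x-a)(x-e)}{y^3}.$$
By (2),
$$V^2=U-U^3.$$
This equation defines an elliptic curve $C$ that does not depend on $t$. So $r_t=(U_t,V_t)$ is a homotopy of maps $X^\circ\to C$.

The map $r_0$ extends to a nonconstant holomorphic map $r:X\to C$, which does not depend on $f$. By (1),
$$r_1=(U_0,\pm V_0)\circ f.$$
The involution $V\mapsto-V$ acts by $-1$ on $H^1(C)$. By Lemma 2, $f^*=\pm\mathrm{id}$ on the plane $r^*H^1(C,\mathbb R)$. **Every line in this plane therefore gives an isotropic invariant subbundle.**

It remains to prove the last sentence of the theorem. Set $t=0$. By (3),
$$r^*\frac{dU}{V}=\frac{\sqrt b}{2}\,(2e-a-x)\,\frac{dx}{y^3}.$$
Differentiating (2) at $x=e$ gives $(a-e)^2=F'(e)$. Choose three points $Q$ with $e=0,1,-1$. The corresponding values of $2e-a$ are $\pm i$, $1\pm\sqrt2$ and $-1\pm\sqrt2$, which are distinct for any choice of signs.

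So $f^*$ has three pairwise nonproportional eigenvectors in the complex plane spanned by the classes of $dx/y^3$ and $x\,dx/y^3$. It therefore acts on that plane by a single scalar $\pm1$. Taking real and imaginary parts finishes the proof. ∎

## 4. Proof of Theorem B

**Reduction to §2.** The degree $n$ map $X\to\widetilde M$ is totally ramified over each point above $A_3$. Hence $X$ is connected.

The ramification indices of $q$ are the least common multiples of those of the two factors. Over $0$, they are $2n$ at points above $A_1,A_2$, and $n$ at points above $A_3$. The other branch points are $(\frac16,0)$, $(0,\frac16)$ and the points of order 2. The largest indices there are $n-1$, $2$ and $3$ respectively.

The numbers $2n,n-1,2,3$ are distinct. By Lemma 1, each $f\in\mathrm{Aff}(X)$ therefore satisfies $qf=Dq$ with $D\equiv I\pmod6$. It also preserves $p^{-1}(A_3)$, because it preserves ramification indices. Thus §2 applies, with $m=3$.

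We claim that $\zeta=1$ in (1). Fix $z\in p^{-1}(A_3)$. As we approach $z$,
$$(x_t/y_t^2)^3=x_t^3/F_t(x_t)\longrightarrow1$$
uniformly in $t$. By continuity, $x_t/y_t^2$ tends to the same cube root of unity for all $t$. For $t=0$ this limit is $(x/y^2)(A_3)$. For $t=1$ it is $\zeta^{-2}(x/y^2)(A_3)$, by (1). Hence $\zeta=1$.

**The forms $dx/y^5$ and $x\,dx/y^5$.** Take $Q$ of order 3, so that $e=a$ in (2). Then
$$U=\frac{\ell}{y^3},\qquad V=\frac{x-a}{y^2}\qquad\text{satisfy}\qquad U^2+V^3=1.$$
Again $r_t=(U_t,V_t)$ is a homotopy into a fixed elliptic curve, and now $r_1=r_0\circ f$. By Lemma 2 and (3), $f^*$ fixes the class of
$$r_0^*\frac{dU}{V^2}=\bigl(2b(x-a)-3\ell\bigr)\frac{dx}{2y^5}.$$

At $t=0$, write $\ell=bx+b'$. Comparing coefficients in (2) gives $b^2=3a$ and $2bb'=-1-3a^2$. So $a,b\ne0$, and the form equals
$$-\frac b2\Bigl(x-\frac{1-a^2}{2a}\Bigr)\frac{dx}{y^5}.$$
The $x$-coordinates of the points of order 3 are the roots of the division polynomial
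$$3x^4+6\alpha x^2+12\beta x-\alpha^2. \tag{4}$$
At $t=0$ this is $3x^4-6x^2-1$. If $a$ is a root, then so is $-a$, and $a^2\ne1$. The forms for $a$ and $-a$ are therefore independent. Hence $f^*$ fixes the classes of $dx/y^5$ and $x\,dx/y^5$.

**The form $dx/y^4$.** Let $e_1,e_2,e_3$ be the values of $x_t$ at the points of order 2. Let $a_1,\dots,a_4$ be its values at the four pairs $\pm Q$ of order 3. All of these are closed. Put
$$\delta=(e_1-e_2)(e_2-e_3)(e_3-e_1),\qquad\theta=a_1a_2+a_3a_4.$$
We use a classical cube root of the discriminant (compare [S, §5.3]). The resolvent cubic of (4) gives
$$\theta^3-2\alpha\theta^2+\tfrac43\alpha^2\theta-\tfrac83\alpha^3-16\beta^2=0.$$
Equivalently, $(2\alpha-3\theta)^3=-16(4\alpha^3+27\beta^2)=16\delta^2$. So $\kappa=\delta/(2\alpha-3\theta)$ is closed, and $\kappa^3=\delta/16$.

For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put
$$s_i=\frac{(e_j-e_k)(x-e_i)}{\kappa y^2}.$$
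Then $r_t=(s_1,s_2,s_3)$ is a homotopy into the fixed elliptic curve
$$s_1+s_2+s_3=0,\qquad s_1s_2s_3=16,$$
and $r_1=r_0\circ f$.

The map $r_0$ is nonconstant and factors through the genus one curve $u^3=x^3-x$, where $u=y^2$. It therefore pulls a nonzero holomorphic form back to a nonzero multiple of $dx/u^2=dx/y^4$. By Lemma 2, $f^*$ fixes this class too. ∎

## 5. Proof of Theorem C

Let $T_1=(\frac12,0)$ and $T_2=(0,\frac12)$. Define $\xi_t:E\to\mathbb P^1$ by
$$\xi_t=\frac{x_t-x_t(T_1)}{x_t(T_2)-x_t(T_1)}.$$
This is a double cover, ramified at $E[2]$, which sends $0,T_1,T_2$ to $\infty,0,1$.

Let $\varphi:C\to\mathbb P^1$ be a cover of degree $d$ branched only over $\infty,0,1$. Let $X$ be the normalized fibre product of $\varphi$ and $\xi_0$, with projections $r:X\to C$ and $q:X\to E$. The degree two map $r$ is ramified above the fourth critical value of $\xi_0$, so $X$ is connected.

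The map $q$ is branched at most over $0,T_1,T_2$. Its profiles there come from those of $\varphi$ at $\infty,0,1$: keep each odd entry, and replace each even entry $2j$ by $j,j$. The map $2q$ tiles $X$ by $4d$ squares.

**Lemma 3.** *Suppose $\varphi$ has exactly one simple pole and no double pole. If $f\in\mathrm{Aff}(X)$ satisfies $qf=Dq$ with $D\equiv I\pmod2$, then $f^*$ is the identity on $r^*H^1(C)$.*

*Proof.* On $X^\circ$, the homotopy $\xi_tq$ avoids $\infty,0,1$ and runs from $\varphi r$ to $\varphi rf$. Lift it through $\varphi$ to a homotopy $r_t$ with $r_0=r$. The map $s=r_1f^{-1}$ satisfies $\varphi s=\varphi r$, so it is holomorphic and extends to $X$.

Let $z\in X$ lie above the simple pole of $\varphi$. Then $\varphi s=\varphi r$ has a double pole at $z$. All other poles of $\varphi$ have order at least 3, so $s(z)=r(z)$. Since $\varphi$ is injective near its simple pole, $s=r$ near $z$, and hence everywhere. Thus $r_1=rf$, and Lemma 2 applies. ∎

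*Proof of part 1.* Take $d=4$, with monodromies $(1\,2\,3\,4)$ and $(1\,2\,4\,3)$ at $0$ and $1$. Their product is a 3-cycle, so the poles of $\varphi$ have orders 3 and 1. The profiles of $q$ at $0,T_1,T_2$ are
$$(3,1),\qquad(2,2),\qquad(2,2).$$
By Riemann–Hurwitz, $C$ has genus 1 and $X$ has genus 4.

By Lemma 1, every $f\in\mathrm{Aff}(X)$ satisfies $qf=Dq$, where $D$ permutes $T_1,T_2$. The subgroup $K$ fixing both points has index at most 2. By Lemma 3, it fixes a nonzero class $v\in r^*H^1(C,\mathbb R)$.

If $K=\mathrm{Aff}(X)$, then $v$ spans an invariant line. Otherwise take $f\notin K$. The normal subgroup $K$ fixes $v$ and $f^*v$, and $f^*$ exchanges them. At least one of $v\pm f^*v$ is nonzero, and it spans an invariant line. ∎

*Proof of part 2.* Put $k=\gamma+1$ and $d=2k+1$. Take monodromies $(1\,2\cdots2k)$ at $\infty$ and $(1\,2\cdots2k{+}1)$ at $0$. Their product has cycle type $(k,k+1)$.

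The profiles of $q$ at $0$ and $T_1$ are $(k,k,1)$ and $(2k+1)$. At $T_2$ the profile is $(\frac k2,\frac k2,k+1)$ for even $k$, and $(k,\frac{k+1}2,\frac{k+1}2)$ for odd $k$. For $k\ge2$ the three profiles are nontrivial and distinct.

By Lemmas 1 and 3, all of $\mathrm{Aff}(X)$ acts trivially on $r^*H^1(C)$. By Riemann–Hurwitz, $C$ has genus $k-1=\gamma$ and $X$ has genus $3k-1=3\gamma+2$. There are $4d=8\gamma+12$ squares. ∎

**Remark (genus 4 is optimal).** This remark is not used above. It relies on three known results.

- All Lyapunov exponents of an isotropic $SL(2,\mathbb R)$-invariant subbundle vanish [EM, Appendix A].
- There are no zero exponents in genus at most 2 [B].
- In genus 3, the only orbit closure with a zero exponent is that of $M_3$ [ABN, Theorem 1.1].

An example of genus at most 3 would thus give a nonzero $\mathrm{Aff}(M_3)$-invariant isotropic subspace of $H^1_{(0)}(M_3)$. The translations of $M_3$ form the quaternion group, whose central involution $y\mapsto-y$ acts by $-1$ on this 4-dimensional space. The space is therefore irreducible over $\mathbb R$. It is also symplectic, so no such subspace exists.
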